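\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[2]
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\se}{o_{\mathrm e}}
\newcommand{\cF}{{\cal F}}

\begin{document}

\title{\bf The signal-to-noise analysis of the Little-Hopfield model at all times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generating functional equations for the zero temperature Little-Hopfield model are compared, for all times, with their short-memory approximations, the first of which is the signal-to-noise analysis. The effective process is shown to be monotone. It follows that, at every loading $\alpha>0$, the geometric mean of the one-step response tends to zero while the total response stays bounded away from zero, and that the signal-to-noise analysis has the wrong long time behaviour. For retrieval at small $\alpha$, the largest error in the overlap of any approximation with finite memory is found to be $e^{-1/\alpha}$ up to a factor $O(1/\alpha)$. This level is reached after about $\log_2(1/\alpha)$ steps. The exact overlap, in contrast, stays within $e^{-(1+c)/\alpha}$ of the replica-symmetric value from the third step onwards, with $c>0$. Hence the simple Amari-Maginu theory is exponentially more accurate than the signal-to-noise analysis.
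\end{abstract}

\section{Introduction}

Two methods are commonly used for the parallel dynamics of fully connected neural networks. The generating functional analysis (GFA) replaces the infinite network by one neuron, subject to coloured noise and to a retarded self-interaction \cite{GDM87,EO92,C01}. The signal-to-noise analysis (SNA) follows the local field from one time step to the next \cite{PZ91,BJS98}. It refines earlier theories in which this field is taken to be Gaussian \cite{K85,AM88,O95}.

Boll\'e, Busquets Blanco and Verbeiren \cite{BBV04} identified the relation between the two methods. The SNA is the GFA with the response function cut off after one step, and it is the first of a family of short-memory approximations. They showed that its overlap is exact for three steps. For later times they found numerically that it is very accurate in retrieval, and they motivated the approximation by a fast decay of the response.

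Much less is known analytically about later times. Stationary equations are obtained by dropping the time dependence and imposing a Maxwell construction \cite{SF93,BS01}, which gives the replica-symmetric equations of Amit, Gutfreund and Sompolinsky (AGS) \cite{AGS87}. Recent studies of graded networks solve the effective dynamics numerically \cite{Cl25,KM25}. In particular, Kabashima and Mimura \cite{KM25} argue from a stationarity assumption, for a non-monotonic network, that the individual feedback coefficients vanish while their sum stays finite. Rigorous mean-field theorems for general iterations \cite{H24,CCPV25} compare a finite system with its limit over short time horizons, and do not describe the limit equations at long times. The classical bounds on residual errors \cite{N88,KP88} do not resolve the order at which the two methods differ.

Our purpose is to compare the two methods at zero temperature for all times, without any stationarity assumption. The main tool is that the effective neuron is a monotone function of its noise, although the network itself is frustrated.

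We prove that at every loading the one-step response cannot stay away from zero whereas the total response does, so that the SNA fails at long times even in the retrieval region. For retrieval at small loading we determine the exponential order of the error, uniformly in time, and the time at which it appears. Both are the same for every finite memory length. We also show that the exact dynamics selects the Maxwell construction to exponential accuracy. As in \cite{BBV04}, the thermodynamic limit is taken first: all our statements concern the effective equations.

The material is arranged in the following way. Section 2 recalls these equations and derives their monotonicity. Section 3 compares the SNA and the GFA at arbitrary loading. Section 4 treats the accuracy in retrieval, and Section 5 offers some concluding remarks.

\section{Effective dynamics of the Little-Hopfield model}

\subsection{The model and its effective local field}

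The network consists of $N$ Ising neurons and stores $\alpha N$ independent unbiased patterns $\xi^\mu\in\{\pm1\}^N$. At zero temperature it evolves according to
\begin{equation}
\sigma_i(t+1)=\sgn\Big(\sum_{j\ne i}J_{ij}\sigma_j(t)\Big),\qquad
J_{ij}=\frac1N\sum_\mu\xi_i^\mu\xi_j^\mu .
\end{equation}
The initial state has overlap $m_0\in[0,1]$ with the first pattern and is independent of the others. By gauge symmetry we take $\xi^1_i=1$.

For $N\to\infty$ the GFA gives an effective process which can be written as \cite{C01,BBV04}
\begin{equation}\label{rec}
h(t)=m(t)+\sum_{s<t}K(t,s)\big[h(s)-m(s)+\alpha\sigma(s)\big]+\sqrt\alpha\,\phi(t),
\qquad \sigma(t+1)=\sgn\,h(t).
\end{equation}
Here $\sigma(0)=\pm1$ has mean $m_0$, and $\phi$ is a centred Gaussian process independent of $\sigma(0)$. The order parameters are
\begin{equation}
m(t)=\av{\sigma(t)},\quad C(t,s)=\av{\sigma(t)\sigma(s)}=\av{\phi(t)\phi(s)},\quad
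G(t,s)=\frac{\partial\av{\sigma(t)}}{\partial\theta(s)}\Big|_{\theta=0}.
\end{equation}
The response $G$ refers to the modified update $\sigma(s+1)=\sgn(h(s)+\theta(s))$, with all order parameters kept fixed.

The exact dynamics has $K=G$. The $k$-th order short-memory approximation of \cite{BBV04} has
\begin{equation}\label{closure}
K(t+1,s)=\delta_{s,t}\sum_{\max(0,t-k+1)\le j\le t}G(t+1,j),
\end{equation}
where we compute $G$ self-consistently from the approximated process. The SNA is the case $k=1$, and we also allow $k=\infty$. We call each of these choices of $K$ a closure. When closures are compared, those of (\ref{closure}) carry a superscript $(k)$. The rest of this section applies to all of them.

With $R=K+KR$, the solution of (\ref{rec}) is
\begin{equation}
h(t)=u(t)+\alpha y(t),\qquad u(t)=m(t)+\sqrt\alpha\,\eta(t),\qquad
y=R\sigma,\qquad \eta=\phi+R\phi=\phi+K\eta .
\end{equation}
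We write $D(t,s)=\av{\eta(t)\eta(s)}$ and $D(t)=D(t,t)$, and define
\begin{gather}
\chi(t)=G(t+1,t),\qquad g(t)=\sum_sG(t+1,s),\qquad \kappa(t)=\sum_sK(t+1,s),\nonumber\\
r(t)=\sum_sR(t,s),\qquad d(s,t)=\Prob[\sigma(s)\neq\sigma(t)],\qquad f(t)=d(t+1,t-1).
\end{gather}
Thus $\chi$ is the one-step response, $g$ the total response, and $\kappa$ the part of it which the closure retains. Further, $\|\cdot\|$ is the $L^2$ norm, and $\gamma$ and $\Phi$ are the standard normal density and distribution function. The map $\sigma(t)\mapsto\phi(t)$ extends to a linear isometry. It sends $y(t)$ to $(K\eta)(t)$ and $\sigma(t)+y(t)$ to $\eta(t)$.

Let $v(t)$ be the squared distance of $\sigma(t)$ from the span of the earlier spins, with $v(0)=1$. Let $\cF_{t}$ be generated by $\sigma(0),\eta(0),\dots,\eta(t)$. By the isometry, $v(t)$ is the variance of $\eta(t)$ given $\cF_{t-1}$. Hence
\begin{equation}\label{innov}
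h(t)=\bar h(t)+w(t)Z,\qquad w(t)=\sqrt{\alpha v(t)},
\end{equation}
where $\bar h(t)$ is $\cF_{t-1}$-measurable and $Z$ is a standard normal variable independent of $\cF_{t-1}$. Since $\sigma(0),\dots,\sigma(t)$ are $\cF_{t-1}$-measurable,
\begin{equation}\label{condvar}
v(t+1)\ge\av{\mathrm{Var}(\sigma(t+1)\,|\,\cF_{t-1})}=4\av{\Phi(\bar h/w)\,\Phi(-\bar h/w)} .
\end{equation}
By induction $v(t)>0$, so the noise is non-degenerate. The field $\theta$ only shifts this noise. Therefore $G$ exists, and the equations determine the process step by step. Gaussian integration by parts, as used in \cite{EO92}, gives
\begin{equation}\label{stein}
\av{\sigma(t)W}=\sqrt\alpha\sum_sG(t,s)\av{\eta(s)W}
\end{equation}
for every $W$ in the closed linear span of the noise.

\subsection{Monotonicity}

We claim that $\sigma(t+1)$ is a non-decreasing function of $\sigma(0),u(0),\dots,u(t)$, and that
\begin{equation}\label{pos}
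G,\,K,\,R\ge0,\qquad m(t)\ge0,\qquad D(t,s)\ge C(t,s)\ge m(t)m(s).
\end{equation}
We use Pitt's theorem \cite{P82}: if a Gaussian vector has non-negative covariances, then any two bounded non-decreasing functions of it have non-negative covariance. This remains true when an independent variable is adjoined to the vector \cite{EPW67}.

Suppose that (\ref{pos}) holds up to time $t$. Since $R\ge0$, the spins up to $\sigma(t+1)$ are non-decreasing in $\sigma(0)$ and in each $u(s)+\theta(s)$. Hence the next rows of $G$, $K$ and $R$ are non-negative. The spin $\sigma(t+1)$ is also an odd function of these variables. Setting all their means to zero can only lower its average and gives zero, so $m(t+1)\geq0$. Pitt's theorem gives $C(t+1,s)\ge m(t+1)m(s)$, and $D=(I+R)C(I+R)^\dagger\ge C$ entrywise. This closes the induction. In particular,
\begin{equation}
\kappa(t)\le g(t),\qquad 1\le\sqrt{D(t)}\le1+r(t).
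\end{equation}

Next, fix $t$ and regress the other Gaussian fields on $u(t)$:
\begin{equation}\label{line}
u(s)=\beta_s+\rho_su(t)+\zeta_s,\qquad \rho_s=\frac{D(s,t)}{D(t)}\ge0,\qquad \beta_s=m(s)-\rho_sm(t).
\end{equation}
The $\zeta_s$ are centred Gaussian variables independent of $u(t)$. At fixed $\zeta$ and $\sigma(0)$, the quantity $y(t)$ is a non-decreasing step function of $u(t)$. So $h(t)$ increases with slope one, apart from upward jumps. This has two consequences.

First, the density of $h(t)$ at $z$ is at most the maximum of the density of $u(t)$ within distance $\alpha r(t)$ of $z$. In particular, it never exceeds $(2\pi\alpha)^{-1/2}$.

Second, there is a threshold $U(t)$, depending only on $\zeta$ and $\sigma(0)$, such that
\begin{equation}\label{thr}
\sigma(t+1)=\sgn\big(u(t)-U(t)\big),\qquad |U(t)|\le\alpha r(t),\qquad |u(t)-U(t)|\le|h(t)| .
\end{equation}
Put $X(t)=(U(t)-m(t))/\sqrt{\alpha D(t)}$. Averaging over $u(t)$, and using (\ref{stein}) with $W=\eta(t)$, we get
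\begin{equation}\label{two}
1-m(t+1)=2\av{\Phi(X(t))},\qquad
\sum_sG(t+1,s)D(s,t)=2\sqrt{D(t)/\alpha}\,\av{\gamma(X(t))}.
\end{equation}

\subsection{Response and fresh noise}

A large one-step response creates fresh noise at the next step. To quantify this, let $b(t)$ be the density at zero of $h(t)+w(t)Z'$, with $Z'$ an independent standard normal variable. From (\ref{innov}),
\begin{equation}
\chi(t)=\frac2w\av{\gamma(\bar h/w)},\qquad b(t)=\frac{\rm const}{w}\av{\gamma(\bar h/w)^{1/2}} .
\end{equation}
By continuity and the Gaussian tail asymptotics,
\begin{equation}\label{tail}
\Phi(x)\Phi(-x)\ge{\rm const}\cdot\gamma(x)^{5/4}\qquad\mbox{for all }x .
\end{equation}
H\"older's inequality gives $\av\gamma\le\langle\gamma^{5/4}\rangle^{2/3}\langle\gamma^{1/2}\rangle^{1/3}$. Together with (\ref{condvar}) and $b(t)\le(2\pi\alpha)^{-1/2}$, this yields
\begin{equation}\label{fresh}
v(t+1)\ge c_0\,\chi(t)^{3/2}\,w(t)\,b(t)^{-1/2}\ge c_0\,\alpha^{3/4}\chi(t)^{3/2}\sqrt{v(t)},
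\end{equation}
where $c_0>0$ is an absolute constant.

\section{SNA versus GFA at arbitrary loading}

Let $\alpha>0$ and $m_0\in[0,1]$ be arbitrary. In this section $c$ and $A$ are positive constants which depend only on $\alpha$ and may change from line to line. We show that the exact dynamics satisfies, for all $t\ge0$ and $n\geq1$,
\begin{gather}
\sum_{s\ge1}f(s)^2\le A,\qquad g(t)\ge c,\qquad D(t+1)\ge1+c,\label{R1}\\
\Big(\prod_{s=0}^{n-1}\chi(s)\Big)^{1/n}\le A\,n^{-1/6}.\label{R2}
\end{gather}
So the share $\chi/g$ of the response on which the SNA is built tends to zero in geometric mean. We deduce that the SNA is never asymptotically correct:
\begin{equation}\label{R3}
\limsup_{t\to\infty}\Big(\big|C^{(1)}(t+2,t)-C(t+2,t)\big|+\big|D^{(1)}(t)-D(t)\big|\Big)\ge c .
\end{equation}

\subsection{Freezing and the total response}

For $K=G$, equation (\ref{stein}) says that $\sqrt\alpha\,(G\eta)(t)$ is the orthogonal projection of $\sigma(t)$ on the span of the noise. Therefore
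\begin{equation}\label{apriori}
\|y(t)\|\le\alpha^{-1/2},\qquad \sqrt{D(t)}\le1+\alpha^{-1/2},\qquad \|h(t)\|\le2+2\sqrt\alpha .
\end{equation}
The same equation and the isometry give
\begin{equation}
\av{\sigma(s)h(t)}=m(s)m(t)+\alpha\av{\sigma(s)y(t)+y(s)\sigma(t)+y(s)y(t)},
\end{equation}
which is symmetric in $s$ and $t$. Hence $\av{|h(t)|}$, the analogue of the usual Lyapunov function for parallel dynamics \cite{P84}, obeys
\begin{equation}
\av{|h(t)|}-\av{|h(t-1)|}=\av{(\sigma(t+1)-\sigma(t-1))h(t)}
=2\av{|h(t)|\,1_{\sigma(t+1)\ne\sigma(t-1)}} .
\end{equation}
Because $\Prob[|h(t)|\le x]\le2x/\sqrt{2\pi\alpha}$, the right-hand side is at least $\sqrt{\pi\alpha/2}\,f(t)^2$. Summing over $t$ and using (\ref{apriori}) proves the first bound in (\ref{R1}).

By (\ref{thr}), $\|X(t)\|\le1+\|h(t)\|/\sqrt\alpha\le3+2/\sqrt\alpha$. The function $x\mapsto\gamma(\sqrt x)$ is convex, so $\av{\gamma(X(t))}\ge\gamma_\alpha:=\gamma(3+2/\sqrt\alpha)$. We insert this in (\ref{two}) and apply the Cauchy-Schwarz inequality and (\ref{apriori}) to obtain
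\begin{equation}
g(t)\ge\frac{2\gamma_\alpha}{1+\sqrt\alpha},\qquad \|y(t+1)\|=\|(G\eta)(t+1)\|\ge\frac{2\gamma_\alpha}{\sqrt\alpha}.
\end{equation}
Finally, $D(t+1)\ge1+\|y(t+1)\|^2$, since $\av{\sigma(t+1)y(t+1)}\ge0$ by (\ref{pos}). This completes (\ref{R1}).

\subsection{The one-step response}

Multiplying (\ref{fresh}) over $t<n$ and using $v\le1$, we find
\begin{equation}
\prod_{t=0}^{n-1}\big(c_0\alpha^{3/4}\chi(t)^{3/2}\big)\le\prod_{t=1}^n\sqrt{v(t)} .
\end{equation}
For $t\ge2$ we have $v(t)\le\|\sigma(t)-\sigma(t-2)\|^2=4f(t-1)$. The inequality between the geometric and arithmetic means of the $v(t)^2$ then gives, for every closure,
\begin{equation}\label{gm}
\Big(\prod_{t=0}^{n-1}\chi(t)\Big)^{1/n}\le A\Big(\frac1n+\frac{16}n\sum_{t=1}^{n-1}f(t)^2\Big)^{1/6}.
\end{equation}
With (\ref{R1}) this proves (\ref{R2}).

Now consider the SNA and put $\bar f=\limsup f^{(1)}(t)$. From (\ref{gm}), $\liminf\chi^{(1)}(t)\le A\bar f^{1/3}$. In this closure $\sqrt{D(t+1)}\le1+\chi(t)\sqrt{D(t)}$, while (\ref{two}) gives $\chi(t)\sqrt{D(t)}\le\sqrt{2/\pi\alpha}$. So $D^{(1)}$ is bounded by $A$, and
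\begin{equation}
\liminf_{t\to\infty}D^{(1)}(t)\le1+A\bar f^{1/3}.
\end{equation}
The exact dynamics has $f(t)\to0$ and $D(t)\ge1+c$ for $t\geq1$. Hence either $\bar f\ge(c/2A)^3$, or $\limsup|D^{(1)}(t)-D(t)|\geq c/2$. Since $C(t+1,t-1)=1-2f(t)$, this is (\ref{R3}).

\subsection{Longer memories}

For longer lags we obtain a conditional statement. Suppose that $\sigma(t)$ has a subsequence converging in mean square, as it does if the dynamics settles into a fixed point or a two-cycle. Then
\begin{equation}\label{R4}
\liminf_{t\to\infty}\ \sum_{j=1}^kG(t,t-j)=0\qquad\mbox{for every finite }k .
\end{equation}

To see this, define for $s\le t$
\begin{equation}
F(s,t)=\inf\Big\|\sigma(t)+\sum_ja_j\sigma(j)\Big\|,
\end{equation}
where the infimum runs over finitely supported real sequences with $a_j\ge0$ for $j\ge s$. By (\ref{pos}), $F(0,t)\ge1$. We claim that
\begin{equation}\label{cone}
F(s,t)\ge c\,\big[G(t,p)\,F(s-1,p)\big]^{5/8}\qquad(0\le s-1\le p<t).
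\end{equation}

We may assume $F(s-1,p)>0$. Consider the closed convex set generated by the variables $\eta(p)+\sum_ja_j\eta(j)$ with $a_j\ge0$ for $j\ge s-1$. By the isometry and $R\ge0$, its distance from the origin is at least $F(s-1,p)$. Let $W$ be its point nearest to the origin, normalized to unit variance. The variational inequality for the nearest point gives
\[
\av{W\eta(j)}\ge0\ \mbox{ for all }j,\qquad \av{W\eta(j)}=0\ \mbox{ for }j<s-1,\qquad \av{W\eta(p)}\ge F(s-1,p).
\]
Condition on $\sigma(0)$ and on the part of the noise orthogonal to $W$. The spins before time $s$ are then constant, and the others are non-decreasing in $W$. Non-decreasing functions of one variable are non-negatively correlated. Thus, if $X\in[-\infty,\infty]$ is the value of $W$ at which $\sigma(t)$ changes sign,
\[
F(s,t)^2\ge4\av{\Phi(X)\Phi(-X)}\ge c\av{\gamma(X)}^{5/4}
\]
by (\ref{tail}) and Jensen's inequality. By (\ref{stein}), $2\av{\gamma(X)}=\av{\sigma(t)W}\ge\sqrt\alpha\,G(t,p)F(s-1,p)$, and (\ref{cone}) follows.

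If (\ref{R4}) fails, there are $t_0$ and $c'\in(0,1]$ such that each $t\ge t_0$ has a $p\in[t-k,t-1]$ for which $c\,G(t,p)^{5/8}\ge c'$. Induction on $s$ in (\ref{cone}) gives $F(s,t)\ge c'^{\,8/3}$ for all $t\ge t_0+sk$. Since $F(s,t)\le\|\sigma(t)-\sigma(s-1)\|$, no subsequence can converge. This proves (\ref{R4}).

\section{Accuracy in retrieval}

We now fix $0<m_0<1$ and take $\alpha$ small. Define
\begin{equation}
\lambda=\sqrt{\frac2{\pi\alpha}}\,e^{-1/2\alpha},\qquad
\lambda_0=\sqrt{\frac2{\pi\alpha}}\,e^{-m_0^2/2\alpha},\qquad
\epsilon=2\Phi(-\alpha^{-1/2}),\qquad t_*=\lceil\log_2(1/\alpha)\rceil .
\end{equation}
Note that $\epsilon\le\alpha\lambda$ and $\alpha\lambda^2=(2/\pi)e^{-1/\alpha}$. Let $m_{\rm AGS}$ be the retrieval solution of the replica-symmetric equations \cite{AGS87}
\begin{equation}\label{ags}
m=1-2\Phi\Big(\!-\frac m{\sqrt{\alpha D}}\Big),\qquad
\chi=\frac2{\sqrt{\alpha D}}\,\gamma\Big(\frac m{\sqrt{\alpha D}}\Big),\qquad D=\frac1{(1-\chi)^2}.
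\end{equation}

We establish three results. First, there are $c,A,\alpha_0>0$, depending only on $m_0$, such that for $\alpha\le\alpha_0$ the exact overlap satisfies
\begin{equation}\label{R5}
\sup_{t\ge3}|m(t)-m_{\rm AGS}|\le e^{-(1+c)/\alpha}.
\end{equation}
The same bound holds for the closure $k=\infty$ and for the Amari-Maginu theory. Second, under the same conditions and for all $k$ and $t$,
\begin{equation}\label{R6}
|m^{(k)}(t)-m(t)|\le\lambda^2\min\Big\{1+2\alpha,\ A\exp\big(-c\,2^{-t}/\alpha\big)\Big\}.
\end{equation}
Third, for every finite $k$ and every $M$, once $\alpha$ is small enough depending on $m_0$, $k$ and $M$,
\begin{equation}\label{R7}
\max_{t\le t_*+2k+5}\big[m^{(k)}(t)-m(t)\big]\ge Me^{-1/\alpha},\qquad
\limsup_{t\to\infty}\big[m^{(1)}(t)-m(t)\big]\ge Me^{-1/\alpha}.
\end{equation}

In the derivation $c$ and $A$ depend only on $m_0$, unless stated otherwise. The symbol $\se$ denotes any quantity bounded in modulus by $e^{-c/\alpha}$ for small $\alpha$, \emph{uniformly in all times and in the closure}. It absorbs powers of $\alpha$, and both $\lambda_0$ and $\lambda/\lambda_0$ are $\se$. For $z=\se$ we have
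\begin{equation}\label{expand}
2\gamma(-\alpha^{-1/2}+z)=\sqrt\alpha\,\lambda(1+\se),\qquad
2\Phi(-\alpha^{-1/2}+z)=\epsilon+\sqrt\alpha\,\lambda z(1+\se).
\end{equation}
Sections 4.1 to 4.4 apply to every closure.

\subsection{The overlap and the missing response}

At the first step $r(1)=\lambda_0$ and $1-m(1)=2\Phi(-m_0/\sqrt\alpha)$, which lies between $\alpha\lambda_0/2$ and $\alpha\lambda_0/m_0$. Suppose that $r(s)\le\lambda_0$ and $1-m(s)\le\lambda_0$ for $1\le s\le t$. Then $X(t)=-\alpha^{-1/2}+\se$, so (\ref{two}) and (\ref{expand}) give
\begin{equation}\label{first}
1-m(t+1)=\epsilon+\lambda\se,\qquad \sum_sG(t+1,s)D(s,t)=\lambda(1+\se).
\end{equation}
By (\ref{pos}), $D(s,t)\ge m_0(1-\lambda_0)$, so that $g(t)\le2\lambda/m_0$. Moreover,
\[
r(t+1)=\sum_sK(t+1,s)(1+r(s))=\kappa(t)(1+\se)\le\lambda_0 .
\]
By induction these estimates hold for all $t\ge1$. For such $t$ the density of $u(t)$ is $\frac12\lambda(1+\se)$ at points of size $\se$, and it is at most $\lambda e^{|z|/\alpha}$ at any point $z$.

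The initial time contributes little to the response. For $t\ge1$, a field $\theta>0$ at time $0$ can change $\sigma(t+1)$ only if $-\theta\le u(0)\le0$ and $|u(t)|\le\alpha r(t)$. Since $D(0,t)=m_0+\se$, the variance of $u(0)$ given $u(t)$ is $\|\zeta_0\|^2=\alpha(1-m_0^2+\se)$. Hence
\[
G(t+1,0)\le A\sqrt\alpha\,\lambda\,r(t)=\lambda\se,\qquad R(t+1,0)\le G(t+1,0)+\kappa(t)\lambda_0=\lambda\se .
\]
For $s,t\ge1$ we have $D(s,t)=1+\se$ and $\|\sigma(s)-\sigma(t)\|=\se$. Consequently, for $t\ge1$,
\begin{equation}\label{second}
g(t)=\lambda(1+\se),\qquad r(t+1)\le\lambda(1+\se),\qquad \|y(t+1)-\kappa(t)\sigma(t+1)\|=\lambda\se .
\end{equation}
In particular, $\sqrt{D(t+1)}=1+\kappa(t)+\lambda\se$.

We introduce the missing fraction of the response,
\begin{equation}
\Delta(t)=1-\kappa(t)/\lambda\qquad(t\ge1).
\end{equation}
It satisfies $-e^{-c/\alpha}\le\Delta(t)\le1$, and $\Delta(t)=\se$ for the exact dynamics and for $k=\infty$. For $t\ge2$ the estimates above give
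\[
\sqrt\alpha\,X(t)=-1+\epsilon+\kappa(t-1)+U(t)+\lambda\se .
\]
Substituting in (\ref{two}) and (\ref{expand}), we arrive at
\begin{equation}\label{master}
m(t+1)=m_*+\lambda^2\Delta(t-1)-\lambda\av{U(t)}+\lambda^2\se,\qquad |U(t)|\le\alpha\lambda(1+\se),
\end{equation}
where $m_*=1-\epsilon-\lambda\epsilon-\lambda^2$.

The two Gaussian theories expand in the same way. The map $(m,\chi)\mapsto(m,\chi)$ defined by (\ref{ags}) sends the square $0\le1-m,\chi\le\lambda_0$ into itself, with derivatives $\se$. Its unique fixed point there has $1-m=\epsilon+\lambda\se$ and $\chi=\lambda(1+\se)$, whence $m_{\rm AGS}=m_*+\lambda^2\se$.

The Amari-Maginu theory \cite{AM88} obtains $m(t+1)$ and $\chi(t)$ from $m(t)$ and $D(t)$ by the first two equations of (\ref{ags}), and sets
\[
D(t+1)=1+\chi(t)^2D(t)+2\chi(t)m(t)m(t+1),\qquad D(0)=1 .
\]
Induction gives $1-m(t)=\epsilon+\lambda\se$ and $\sqrt{D(t)}=1+\lambda(1+\se)$ for $t\ge2$. So its overlap is also $m_*+\lambda^2\se$ for $t\ge3$.

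\subsection{Distance between two times}

Let $s,t\ge1$. In (\ref{line}) the quantities $\rho_s-1$, $\beta_s$ and $\|\zeta_s\|\le\sqrt\alpha\|\eta(s)-\eta(t)\|$ are all $\se$. If $\sigma(s+1)\ne\sigma(t+1)$, then $|h(t)|\le|h(t)-h(s)|$. This implies
\[
|u(t)|\le B:=2\big(|\beta_s|+|\zeta_s|+\alpha r(s)+2\alpha r(t)\big).
\]
The variable $B$ is independent of $u(t)$, so the bound on the density of $u(t)$ gives
\begin{equation}\label{dB}
d(s+1,t+1)\le2\lambda\av{Be^{B/\alpha}}\le A\lambda\|B\| .
\end{equation}
It follows first that $d(s,t)=\lambda\se$ for all $s,t\ge2$. For such times (\ref{second}) gives
\[
D(s,t)=(1+\kappa(s-1))(1+\kappa(t-1))+\lambda\se .
\]
Writing $\Delta_{st}=|\Delta(s-1)-\Delta(t-1)|$, we conclude from this, (\ref{first}) and (\ref{second}) that
\begin{equation}\label{beta}
|\beta_s|\le\lambda\Delta_{st}+\lambda\se,\qquad
\|\eta(s)-\eta(t)\|\le3\sqrt{d(s,t)}+\lambda\Delta_{st}+\lambda\se .
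\end{equation}
Returning to (\ref{dB}), we obtain
\begin{equation}\label{drec}
\frac{d(s+1,t+1)}{\alpha\lambda^2}\le A\Bigg(\sqrt{\frac{d(s,t)}{\alpha\lambda^2}}+\frac{\Delta_{st}}\alpha+1\Bigg)
\qquad(s,t\ge2).
\end{equation}

\subsection{The Maxwell construction}

The Maxwell construction amounts to putting $U=0$ in (\ref{thr}). We show that this is correct on average when little response is missing:
\begin{equation}\label{maxwell}
|\av{U(t)}|\le A\lambda\max_{1\le s<t}|\Delta(s)|+\lambda\se\qquad(t\ge2).
\end{equation}

Fix $t\geq2$ and regard the spins as functions of $u=u(t)$ through (\ref{line}). With the convention $\sgn\,0=0$, define comparison spins by $\tau(1)=\sgn\,\zeta_0$, $\tau(2)=\sgn\,\zeta_1$ and
\begin{equation}
\tau(s+1)=\sgn\Big(\rho_su+\zeta_s+\alpha\sum_{j=1}^{s-1}R(s,j)\tau(j)\Big),\qquad 2\le s\le t .
\end{equation}
They are non-decreasing in $u$ and odd in $(u,\zeta)$. Hence $\tau(t+1)$ changes sign at a point $V$ which is an odd function of $\zeta$. Therefore $\av V=0$, and also $|V|\le\alpha r(t)\le2\alpha\lambda$.

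The first two spins agree with $\tau(1)$ and $\tau(2)$ with high probability. Indeed, the estimates of Section 4.1 give $|\beta_0|,|\beta_1|\le A\lambda_0$. So, for a suitable $A$, on the event
\[
E=\{|\zeta_0|>A\lambda_0,\ |\zeta_1|>A\lambda_0\}
\]
we have $\sigma(1)=\tau(1)$ and $\sigma(2)=\tau(2)$ for all $|u|\le3\alpha\lambda$. We already know that $\|\zeta_0\|\ge c\sqrt\alpha$. Furthermore,
\[
1-C(1,t)^2\ge2d(1,t)\ge m(t)-m(1)\ge\alpha\lambda_0/4,
\]
so that
\[
\|\zeta_1\|=\sqrt\alpha\,\|\eta(1)-\rho_1\eta(t)\|\ge\sqrt\alpha\Big(\sqrt{1-C(1,t)^2}-3\lambda_0\Big)\ge\tfrac13\alpha\sqrt{\lambda_0}.
\]
Since the $\zeta_s$ are Gaussian, $\Prob[E]=1-\se$.

Put $B'=\max_{2\le s\le t}(|\beta_s|+\alpha R(s,0))/\rho_s$. On $E$, induction on $s$ and $R\ge0$ give
\[
\tau(s;u-B')\le\sigma(s;u)\le\tau(s;u+B')\qquad(1\le s\le t+1,\ |u|\le3\alpha\lambda).
\]
As $|U(t)|\le2\alpha\lambda$, this implies $|U(t)-V|\le B'$ on $E$. Outside $E$ we have $|U(t)-V|\le4\alpha\lambda$. Hence $|\av{U(t)}|\le B'+\lambda\se$, and (\ref{maxwell}) follows from (\ref{beta}) and $R(s,0)=\lambda\se$.

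For the exact dynamics and for $k=\infty$ we have $\Delta=\se$. Then (\ref{master}) and (\ref{maxwell}) give $m(t)=m_*+\lambda^2\se$ for all $t\ge3$, which proves (\ref{R5}).

\subsection{Accuracy at early times}

We measure the fresh noise in units of the self-interaction, $\omega(t)=w(t)/\alpha\lambda$. For $t\ge2$ we have $v(t)\le4d(t,t-1)=\se$. In (\ref{innov}), $\bar h(t)$ differs by at most $2\alpha\lambda$ from a Gaussian variable of mean $m(t)$ and variance $\alpha(D(t)-v(t))$. The density of that variable on $[-\sqrt w,\sqrt w]$ is $\frac12\lambda(1+\se)$. Therefore
\begin{equation}\label{chilow}
\frac{\chi(t)}\lambda\ge(1+\se)\int_{-\sqrt w}^{\sqrt w}\gamma\Big(\frac{|z|+2\alpha\lambda}w\Big)\frac{dz}w
\ge2\Phi\Big(\!-\frac2{\omega(t)}\Big)+\se .
\end{equation}
By Section 2.2 the density of $h(t)$ at $z$ is at most $2\lambda e^{|z|/\alpha}$, so $b(t)\le A\lambda$. The first inequality in (\ref{fresh}) becomes
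\begin{equation}\label{orec}
\omega(t+1)^2\ge c\,\big(\chi(t)/\lambda\big)^{3/2}\,\omega(t)\qquad(t\ge2).
\end{equation}

To start this recursion, note that $\chi(1)=g(1)-G(2,0)=\lambda(1+\se)$ and $v(1)=1-m_0^2+\se$. The second inequality in (\ref{fresh}) then gives $\omega(2)\ge e^{1/10\alpha}$. As long as $\omega(t)\ge1$, (\ref{chilow}) and (\ref{orec}) give $\omega(t+1)\ge c_1\sqrt{\omega(t)}$ with a constant $c_1\in(0,1]$. Hence
\begin{equation}\label{olow}
\omega(t)\ge c_1^2\exp\big(2^{2-t}/10\alpha\big)
\end{equation}
for all $t\ge2$ for which the right-hand side is at least one. This includes all $2\le t\le t_*-A$.

Since $\kappa\ge\chi$, (\ref{chilow}) implies $\Delta(t)\le2/\omega(t)+\se$. Using (\ref{olow}) where it applies, $\Delta\le1$ elsewhere, and $\Delta(1)=\se$, we get
\[
|\Delta(t)|\le A\exp(-c\,2^{-t}/\alpha)\qquad(t\ge1).
\]
Together with (\ref{master}) and (\ref{maxwell}) this proves the second bound in (\ref{R6}) for $t\ge3$. The first bound follows from (\ref{master}) and $\Delta\le1$. For $t\le2$ all closures have the same overlap.

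For later use, we iterate (\ref{chilow}) and (\ref{orec}) a bounded number of times beyond $t_*-A$. For each fixed $n$ this gives an $L$, independent of $\alpha$, such that for small $\alpha$
\begin{equation}\label{olate}
\omega(t)\ge1/L\qquad(2\le t\le t_*+n).
\end{equation}

\subsection{Breakdown of the short-memory approximations}

Consider the closure of finite order $k$. Let $s\ge3$ and $t=s+2k$, and suppose that for some $L$ and all $j,j'\in[s-1,t]$
\begin{equation}\label{window}
\omega(j)\ge1/L,\qquad d(j,j')\le L\alpha\lambda^2,\qquad|\Delta(j-1)|\le L\alpha .
\end{equation}
We show that then, for small $\alpha$,
\begin{equation}\label{old}
\Delta(t)\ge c(k,L)>0 .
\end{equation}
In this argument the constants and the required smallness of $\alpha$ may depend on $k$ and $L$, but not on $s$.

Put $W_j=u(j)/\alpha\lambda$. By (\ref{closure}), $y(j)=\kappa(j-1)[\sigma(j-1)+y(j-1)]$. So, whatever the earlier spins,
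\[
h(j)=\alpha\lambda\,[W_j+\sigma(j-1)+O(\alpha)]\qquad(s\le j\le t).
\]
On the event $H=\{|W_j|\le\frac12\mbox{ for }s<j\le t\}$ we therefore have $\sigma(j+1)=\sigma(j-1)$ for $s<j\le t$, and so $\sigma(t+1)=\sigma(s+1)$. By monotonicity,
\begin{equation}\label{Glow}
G(t+1,s)\ge\liminf_{\theta\downarrow0}\frac2\theta\,\Prob[-\theta<h(s)<0,\ H].
\end{equation}

Given $\cF_{s-1}$, the vector $(W_s,\dots,W_t)$ is Gaussian, with a random mean $\mu$ and a fixed covariance matrix. The determinant of this matrix is $\prod_j\omega(j)^2\ge c$. Its diagonal entries are at most $\mathrm{Var}(W_j-W_{s-1})\le A$, by (\ref{beta}) and (\ref{window}). So its eigenvalues are bounded above and away from zero.

Next we locate the mean. We have $\Prob[|W_{s-1}|\le1]\ge\alpha\lambda^2/2$. Condition on such a value of $W_{s-1}$, and apply (\ref{line}) and (\ref{beta}) with reference time $s-1$. Each $\mu_j$ then has bounded conditional mean, and conditional variance at most $\mathrm{Var}(W_j-W_{s-1})$. Chebyshev's inequality gives, for a suitable $A$,
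\[
\Prob[\max_j|\mu_j|\le A]\ge\alpha\lambda^2/4 .
\]
On this event the conditional density of $(W_s,\dots,W_t)$ is at least $c$ on the cube $[-3,3]^{2k+1}$. The condition on $h(s)$ in (\ref{Glow}) places $W_s$ in an interval of length $\theta/\alpha\lambda$ ending at the $\cF_{s-1}$-measurable point $-y(s)/\lambda\in[-2,2]$. Hence $G(t+1,s)\ge c\lambda$. This term is part of $g(t)$ but not of $\kappa(t)$, so (\ref{second}) gives (\ref{old}).

We can now prove (\ref{R7}). Put $t'=t_*+2k+3$, and suppose that $|\Delta(t)|\le M\alpha$ for all $1\le t\le t'$. Let $x_n$ be the maximum of $d(j,j')/\alpha\lambda^2$ over $j,j'\in[n,t']$. Then $x_2\le\frac\pi2e^{1/\alpha}$, and (\ref{drec}) gives $x_{n+1}\le A(\sqrt{x_n}+2M+1)$. By induction,
\begin{equation}\label{xn}
x_n\le A_M\exp(2^{2-n}/\alpha),
\end{equation}
where $A_M$ does not depend on $\alpha$. In particular, $x_{t_*+2}\le eA_M$. Together with (\ref{olate}), this verifies (\ref{window}) for $s=t_*+3$, with $L$ independent of $\alpha$. Then (\ref{old}) contradicts $\Delta(t')\le M\alpha$ for small $\alpha$.

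Since $\Delta\ge-e^{-c/\alpha}$, it follows that $\Delta(t)>M\alpha$ for some $t\le t'$. For this $t$, (\ref{master}) and the exact result $m(t+2)=m_*+\lambda^2\se$ give
\begin{equation}\label{final}
m^{(k)}(t+2)-m(t+2)\ge(M-2)\,\alpha\lambda^2=\tfrac2\pi(M-2)\,e^{-1/\alpha}.
\end{equation}
As $M$ is arbitrary, this is the first part of (\ref{R7}).

For the SNA, suppose that $|\Delta(t)|\le M\alpha$ for all $t\ge t_0$, with any $t_0\geq2$. Now $\chi(t)=\kappa(t)\ge\lambda/2$, so (\ref{orec}) reads $\omega(t+1)\ge c\sqrt{\omega(t)}$. Since $\omega(t_0)>0$, we get $\omega(t)\ge c^2/2$ for all large $t$. The argument for (\ref{xn}), started at time $t_0+1$, gives $d(j,j')\le eA_M\alpha\lambda^2$ for all large $j,j'$. Thus (\ref{window}) eventually holds with an $L$ independent of $\alpha$ and $t_0$, and (\ref{old}) is again a contradiction. So (\ref{final}) holds for infinitely many $t$, which completes (\ref{R7}).

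\subsection{Discussion}

Combining (\ref{R6}) and (\ref{R7}), we have for every finite $k$
\begin{equation}
\lim_{\alpha\to0}\ \alpha\ln\,\sup_t|m^{(k)}(t)-m(t)|=-1 .
\end{equation}
For $k=1$ the same holds with $\limsup_{t\to\infty}$ in place of $\sup_t$. The first time at which the error exceeds $e^{-1/\alpha}$ lies between $t_*-\log_2\ln(1/\alpha)-A$ and $t_*+2k+5$. The error is therefore exponentially small in retrieval at all times, which accounts for the good agreement reported in \cite{BBV04}. However, a longer finite memory changes neither its exponential order nor, to leading order, the time of its appearance.

The mechanism can be read off from (\ref{drec}) and (\ref{orec}). In units of the self-interaction, the change of the noise in one step is roughly the square root of the previous change. It starts exponentially large, and so needs about $\log_2(1/\alpha)$ steps to become of order one. Before that, the last step decides the state of a marginal neuron. Afterwards the self-interaction can hold it in a state chosen earlier, and part of the response moves to longer lags.

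A short-memory closure loses that part and underestimates the noise variance. The Amari-Maginu theory and the closure $k=\infty$ keep the total response, and by (\ref{R5}) they are exponentially more accurate in the supremum over $t\ge3$. We also see from (\ref{R5}) and (\ref{R7}) that, for small $\alpha$, the SNA overlap does not converge to $m_{\rm AGS}$, the value usually assigned to its stationary limit \cite{BS01}.

\section{Concluding remarks}

We have extended the comparison between the SNA and the GFA from the first few steps to all times. Monotonicity of the effective process shows that the SNA has the wrong long time behaviour at every positive loading. In retrieval at small loading, every finite memory gives an error of exponential order $e^{-1/\alpha}$ after about $\log_2(1/\alpha)$ steps, whereas the exact overlap agrees with the replica-symmetric one beyond that order. What an accurate closure has to preserve is the total response.

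The results are restricted to zero temperature and to the limit $N\to\infty$ taken first, and we have not made the range of small $\alpha$ explicit. Three questions remain open: the prefactor of the error, which is determined here only within a factor of order $1/\alpha$; the persistence of the error as $t\to\infty$ for $k\ge2$; and the validity of (\ref{R4}) without the convergence assumption.

\end{document}
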